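\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\su}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Askey--Wilson relations from the adjoint action]{The Askey--Wilson relations \\ from the adjoint action of $U_q(\su_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cramp\'e, Gaboriaud, Vinet and Zaimi according to which suitable conjugates of a Casimir element by the universal $R$-matrix lie in the centralizer of $U_q(\su_2)$ in $U_q(\su_2)^{\otimes 3}$ and obey the Askey--Wilson relations. The statement is reduced to a linear identity in two tensor factors. This identity is compatible with the adjoint action, so that apart from a trivial case it has to be checked on only one vector. The coefficients of the $R$-matrix are never used, and no product is expanded in the three-fold tensor product.
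\end{abstract}

\maketitle

\section{Introduction}

The purpose of this letter is to show that the $R$-matrix realization of the Askey--Wilson algebra in $U_q(\su_2)^{\otimes 3}$ can be established with almost no computation. The tool that makes this possible is the adjoint action.

The Askey--Wilson algebra originates in the work of Zhedanov \cite{Z91}. It was found in \cite{GZ} to govern the Racah problem of $U_q(\su_2)$, and Huang \cite{H} proved that the intermediate Casimir elements $C_{12}$ and $C_{23}$ satisfy the relations of its central extension, by working with homogeneous components in $U_q(\su_2)^{\otimes 3}$. The third generator was there defined by one of the relations. It was later written with the help of coactions, which were specified by explicit formulas \cite{DDV,DC}. Cramp\'e, Gaboriaud, Vinet and Zaimi \cite{CGVZ} then gave it an intrinsic definition, as a conjugate of a Casimir element by the universal $R$-matrix. Their result has a formal part: the different ways of conjugating agree and give elements that commute with the diagonal action. It also has a part specific to $U_q(\su_2)$: these elements are finite sums, and they obey the Askey--Wilson relations. In \cite{CGVZ}, the second part is obtained by commuting generators through the series that defines the $R$-matrix, and then by a direct calculation in $U_q(\su_2)^{\otimes 3}$ whose details are left to the reader. Two other routes have since been found. In \cite[Appendix B]{CVZ2}, all the intermediate Casimir elements are first rewritten as quantum partial traces of products of $R$-matrices, and the relations are derived in that form. In \cite{CL}, the algebra they generate is identified, through stated skein algebras and braided tensor products of reflection equation algebras, with the skein algebra of a punctured sphere, where the relations come from resolving crossings \cite{BP}.

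The proof offered here requires neither traces nor skein theory, and it does not use the explicit coactions. We remove the third tensor factor from one Askey--Wilson relation. What remains is an identity that depends linearly on a vector $x$ in a four-dimensional subspace of $U_q(\su_2)$. The identity is trivial for the Casimir element. For $x=q^HE$, on which only the Cartan part of the $R$-matrix acts, it amounts to four $q$-commutators, two of which vanish. The adjoint action supplies the two remaining vectors. This is the new step; the formal part is treated with braided $R$-matrices, following \cite{CVZ1,Av}. Section \ref{sec:U} sets up the notation. Section \ref{sec:cent} deals with the centralizer, and Section \ref{sec:AW} with the identity and the relations. Together they reprove Theorem 3.1, Proposition 4.1 and Corollary 4.1 of \cite{CGVZ}. A few closing comments form Section \ref{sec:conc}.

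\section{$U_q(\su_2)$ and its $R$-matrix}\label{sec:U}

This section gathers the standard material that will be needed, in the conventions of \cite{CGVZ}. The nonzero complex number $q$ is not a root of unity, as the definition of the $R$-matrix requires (see however Remark \ref{rem:roots}). We write $[X,Y]_q=qXY-q^{-1}YX$.

The algebra $U=U_q(\su_2)$ has generators $E$, $F$, $q^{\pm H}$ and relations
\begin{equation}\label{eq:rel}
q^HE=qEq^H\ ,\qquad q^HF=q^{-1}Fq^H\ ,\qquad [E,F]=\frac{K-K^{-1}}{q-q^{-1}}\ ,
\end{equation}
where $K=q^{2H}$. With $\kappa=(q-q^{-1})^2/(q+q^{-1})$, its central Casimir element is
\begin{equation}\label{eq:C}
C=-\kappa FE-\frac{qK+q^{-1}K^{-1}}{q+q^{-1}}=-\kappa EF-\frac{q^{-1}K+qK^{-1}}{q+q^{-1}}\ .
\end{equation}
Subtracting $q^{-1}$ times the second expression from $q$ times the first gives
\begin{equation}\label{eq:FE}
\kappa\,[F,E]_q=-(q-q^{-1})(C+K)\ .
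\end{equation}
The comultiplication is
\begin{equation}
\Delta(E)=E\otimes q^{-H}+q^H\otimes E\ ,\quad \Delta(F)=F\otimes q^{-H}+q^H\otimes F\ ,\quad \Delta(q^H)=q^H\otimes q^H\ ,
\end{equation}
and the counit is given by $\ep(E)=\ep(F)=0$ and $\ep(q^H)=1$, so that $\ep(C)=-1$. The elements $e=q^HE$ and $f=Fq^H$ satisfy
\begin{equation}\label{eq:Def}
\Delta(e)=e\otimes 1+K\otimes e\ ,\qquad \Delta(f)=f\otimes 1+K\otimes f\ .
\end{equation}
From $\Delta(FE)=FE\otimes K^{-1}+K\otimes FE+e\otimes Fq^{-H}+f\otimes q^{-H}E$ and \eqref{eq:C}, one gets
\begin{equation}\label{eq:DC}
\Delta(C)=(C+K)\otimes K^{-1}+K\otimes C-\kappa\left(e\otimes Fq^{-H}+f\otimes q^{-H}E\right).
\end{equation}

The universal $R$-matrix is an infinite sum, and we must say where it lives. Fix $q^{1/2}$ and let $V_j$, for $j=0,\frac12,1,\dots$, be the module of spin $j$. Then $U^{\otimes n}$ is a subalgebra\footnote{Let $u=\sum F^ap_{ab}(q^H)E^b\neq0$, with $p_{ab}$ Laurent polynomials, and let $b$ be minimal such that some $p_{ab}\ne0$. If $v$ is a highest weight vector of $V_j$, then for large $j$ the vector $uF^bv$ is a nonzero multiple of $\sum_a p_{ab}(q^j)F^av\neq0$. The matrix coefficients of the $V_j$ thus separate the points of $U$, and their products separate those of $U^{\otimes n}$.} of
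\[
\hU_n=\prod_{j_1,\dots,j_n}\mathrm{End}(V_{j_1}\otimes\dots\otimes V_{j_n})\ .
\]
The comultiplication and the permutations of the factors extend to these algebras. We take from the literature \cite{Dr} (see also \cite[Chapter 3]{J}) the following fact. For suitable scalars $a_n$, the element
\begin{equation}\label{eq:R}
\cR=q^{2(H\otimes H)}\sum_{n\geq0}a_n\,(Eq^H\otimes q^{-H}F)^n\ \in\ \hU_2
\end{equation}
is invertible and satisfies
\begin{gather}
\cR\,\Delta^{op}(x)=\Delta(x)\,\cR\qquad\text{for } x\in U\ ,\label{eq:RD}\\
(\Delta\otimes\id)\cR=\cR_{23}\cR_{13}\ ,\qquad (\id\otimes\Delta)\cR=\cR_{12}\cR_{13}\ .\label{eq:hex}
\end{gather}
Subscripts indicate the factors in which $\cR$ acts, and we put $\widetilde\cR=\cR_{21}$. The values of the $a_n$ will play no role.

\section{Centralizing elements in $U_q(\su_2)^{\otimes3}$}\label{sec:cent}

In this section, the conjugated Casimir elements are introduced and their transformation under the braided $R$-matrices is recorded. Let $\Delta^{(2)}=(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$, and let $\mC_3$ be the centralizer of $\Delta^{(2)}(U)$ in $U^{\otimes3}$. Denote by $C_i$ the copy of $C$ in the $i$-th factor. Writing $\Delta(C)=C_{(1)}\otimes C_{(2)}$, with the summation understood, set
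\begin{equation}
C_{12}=\Delta(C)\otimes1\ ,\quad C_{23}=1\otimes\Delta(C)\ ,\quad C_{13}=C_{(1)}\otimes1\otimes C_{(2)}\ ,\quad C_{123}=\Delta^{(2)}(C)\ .
\end{equation}
Since $C$ is central, $C_{12}$ and $C_{23}$ lie in $\mC_3$, while $C_1$, $C_2$, $C_3$ and $C_{123}$ lie in its center.

Let $P_{ij}$ be the automorphism that exchanges the factors $i$ and $j$. We define two automorphisms of $\hU_3$ by
\begin{equation}
\sigma_1(X)=\cR_{12}\,P_{12}(X)\,\cR_{12}^{-1}\ ,\qquad \sigma_2(X)=\cR_{23}\,P_{23}(X)\,\cR_{23}^{-1}\ .
\end{equation}
By \eqref{eq:RD}, both fix $\Delta^{(2)}(U)$ pointwise.

\begin{thm}[\cite{CGVZ}]\label{thm}
One has
\begin{align}
C_{13}^{(0)}&:=\cR_{12}C_{13}\cR_{12}^{-1}=\widetilde\cR_{23}^{-1}C_{13}\widetilde\cR_{23}\ ,\label{eq:C0}\\
C_{13}^{(1)}&:=\cR_{23}C_{13}\cR_{23}^{-1}=\widetilde\cR_{12}^{-1}C_{13}\widetilde\cR_{12}\ .\label{eq:C1}
\end{align}
These two elements belong to $U^{\otimes3}$ and are in the centralizer $\mC_3$.
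\end{thm}

\begin{proof}
The four conjugates are, in the order in which they are written, $\sigma_1(C_{23})$, $\sigma_2^{-1}(C_{12})$, $\sigma_2(C_{12})$ and $\sigma_1^{-1}(C_{23})$. They therefore commute with $\Delta^{(2)}(U)$. Since $C$ is central, \eqref{eq:hex} shows that $\cR_{23}\cR_{13}$ commutes with $C_{12}$ and that $\cR_{12}\cR_{13}$ commutes with $C_{23}$. Hence
\begin{align*}
\sigma_2\sigma_1(C_{23})&=\cR_{23}\cR_{13}\,C_{12}\,(\cR_{23}\cR_{13})^{-1}=C_{12}\ ,\\
\sigma_1\sigma_2(C_{12})&=\cR_{12}\cR_{13}\,C_{23}\,(\cR_{12}\cR_{13})^{-1}=C_{23}\ ,
\end{align*}
which are \eqref{eq:C0} and \eqref{eq:C1}. Finally, relations \eqref{eq:AW1} and \eqref{eq:AW5} below express $C_{13}^{(0)}$ and $C_{13}^{(1)}$ as polynomials in elements of $U^{\otimes3}$. These relations are proved in $\hU_3$, and the only part of the theorem they use is \eqref{eq:C0}--\eqref{eq:C1}.
\end{proof}

Equalities \eqref{eq:C0}--\eqref{eq:C1}, together with \eqref{eq:RD} and the centrality of $C$, give
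\begin{equation}\label{eq:table}
\begin{aligned}
\sigma_1&:\quad C_{13}^{(1)}\mapsto C_{23}\mapsto C_{13}^{(0)}\ ,&\quad& C_1\leftrightarrow C_2\ ,&\quad& C_{12},\ C_3,\ C_{123}\ \text{ fixed};\\
\sigma_2&:\quad C_{13}^{(0)}\mapsto C_{12}\mapsto C_{13}^{(1)}\ ,&& C_2\leftrightarrow C_3\ ,&& C_{23},\ C_1,\ C_{123}\ \text{ fixed}.
\end{aligned}
\end{equation}

\section{The Askey--Wilson relations}\label{sec:AW}

We now turn to the relations among these elements. All of them follow from one identity in two tensor factors. By \eqref{eq:DC}, $\Delta(C)$ belongs to $W\otimes U$, where $W$ is the span of $C$, $K$, $e$ and $f$. For $x\in U$, let $\check\tau(x)=\cR(x\otimes1)\cR^{-1}$.

\begin{lem}\label{lem}
For every $x\in W$,
\begin{equation}\label{eq:key}
\frac{1}{q-q^{-1}}\,[\Delta(C),1\otimes x]_q=\check\tau(x)+\ep(x)\,C\otimes1+(1\otimes C)\,\Delta(x)\ .
\end{equation}
\end{lem}

\begin{proof}
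Let $\Phi(x)$ be the left-hand side minus the right-hand side. This defines a linear map $\Phi:U\to\hU_2$. Since $C$ is central and $\ep(C)=-1$, we have $\Phi(C)=0$.

\smallskip
\emph{The vector $e$.} By \eqref{eq:rel}, the $q$-commutators of $e$ with the second factors in \eqref{eq:DC} are
\[
[K^{-1},e]_q=0\ ,\quad [C,e]_q=(q-q^{-1})Ce\ ,\quad [Fq^{-H},e]_q=[F,E]_q\ ,\quad [q^{-H}E,e]_q=0\ .
\]
With \eqref{eq:FE} and \eqref{eq:Def}, this gives
\[
\frac{1}{q-q^{-1}}\,[\Delta(C),1\otimes e]_q=K\otimes Ce+e\otimes(C+K)=e\otimes K+(1\otimes C)\,\Delta(e)\ .
\]
As $e$ is proportional to $Eq^H$, the element $e\otimes1$ commutes with each term of the sum in \eqref{eq:R}. Hence
\[
\check\tau(e)=q^{2(H\otimes H)}(e\otimes1)\,q^{-2(H\otimes H)}=e\otimes K\ .
\]
Since $\ep(e)=0$, we conclude that $\Phi(e)=0$.

\smallskip
\emph{The adjoint action.} For $x\in U$ and $X\in\hU_2$, put
\[
\partial x=K^{-1}[x,f]\ ,\qquad DX=\Delta(K^{-1})\,[X,\Delta(f)]\ .
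\]
We claim that
\begin{equation}\label{eq:equiv}
D\Delta(x)=\Delta(\partial x)\ ,\qquad D(1\otimes x)=1\otimes\partial x\ ,\qquad D\check\tau(x)=\check\tau(\partial x)\ .
\end{equation}
The first equality is clear. The second holds because $[1\otimes x,\Delta(f)]=K\otimes[x,f]$ by \eqref{eq:Def}. The third is the image of the second under the automorphism $X\mapsto\cR P_{12}(X)\cR^{-1}$, which fixes $\Delta(U)$ pointwise. Moreover, $D$ commutes with left and right multiplication by $\Delta(C)$ and by $1\otimes C$, since these elements commute with $\Delta(U)$. Lastly, $D(C\otimes1)=0$ and $\ep(\partial x)=0$. Thus $\Phi(\partial x)=D\Phi(x)$, and the kernel of $\Phi$ is stable under $\partial$.

\smallskip
\emph{The vectors $K$ and $f$.} Relations \eqref{eq:rel} give
\[
\partial e=EF-q^2FE=-q\,[F,E]_q\ ,\qquad \partial K=(1-q^2)f\ .
\]
By \eqref{eq:FE}, $\partial e$ is a nonzero multiple of $C+K$. The kernel of $\Phi$ contains $C$ and $e$, so it contains $K$, and then also $f$.
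\end{proof}

Putting the third factor back yields the first Askey--Wilson relation.

\begin{prop}[\cite{CGVZ}]\label{prop}
One has
\begin{equation}\label{eq:AW1}
\frac{1}{q-q^{-1}}\,[C_{12},C_{23}]_q=C_{13}^{(0)}+C_1C_3+C_2C_{123}\ .
\end{equation}
\end{prop}

\begin{proof}
Take $x=C_{(1)}\in W$ in \eqref{eq:key}, tensor on the right with $C_{(2)}$ and sum. The four terms become those of \eqref{eq:AW1}, because
\begin{align*}
1\otimes C_{(1)}\otimes C_{(2)}&=C_{23}\ ,& \check\tau(C_{(1)})\otimes C_{(2)}&=C_{13}^{(0)}\ ,\\
\ep(C_{(1)})\,C_{(2)}&=C\ ,& \Delta(C_{(1)})\otimes C_{(2)}&=C_{123}\ .\qedhere
\end{align*}
\end{proof}

The other relations are images of this one.

\begin{corollary}[\cite{CGVZ}]\label{cor}
One also has
\begin{align}
\frac{1}{q-q^{-1}}\,[C_{23},C_{13}^{(0)}]_q&=C_{12}+C_1C_2+C_3C_{123}\ ,\label{eq:AW2}\\
\frac{1}{q-q^{-1}}\,[C_{13}^{(0)},C_{12}]_q&=C_{23}+C_2C_3+C_1C_{123}\ ,\label{eq:AW3}\\
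\frac{1}{q-q^{-1}}\,[C_{13}^{(1)},C_{23}]_q&=C_{12}+C_1C_2+C_3C_{123}\ ,\label{eq:AW4}\\
\frac{1}{q-q^{-1}}\,[C_{23},C_{12}]_q&=C_{13}^{(1)}+C_1C_3+C_2C_{123}\ ,\label{eq:AW5}\\
\frac{1}{q-q^{-1}}\,[C_{12},C_{13}^{(1)}]_q&=C_{23}+C_2C_3+C_1C_{123}\ .\label{eq:AW6}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:table}, the automorphism $\sigma_1\sigma_2$ fixes $C_{123}$ and acts by the cycles
\[
C_{12}\mapsto C_{23}\mapsto C_{13}^{(0)}\mapsto C_{12}\ ,\qquad C_1\mapsto C_2\mapsto C_3\mapsto C_1\ .
\]
It sends \eqref{eq:AW1} to \eqref{eq:AW2}, and \eqref{eq:AW2} to \eqref{eq:AW3}. Applying $\sigma_2$ to these three relations gives \eqref{eq:AW4}, \eqref{eq:AW5} and \eqref{eq:AW6}, respectively.
\end{proof}

Relations \eqref{eq:AW1}--\eqref{eq:AW3} define the centrally extended Askey--Wilson algebra $AW(3)$, and all the proofs are now complete. We add some remarks on the origin and the scope of the arguments.

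\begin{rem}
No novelty is claimed for the formal steps. The use of \eqref{eq:hex} in the proof of Theorem \ref{thm} bypasses the Yang--Baxter equation invoked in \cite{CGVZ}, but it appears for $\mathfrak{osp}(1|2)$ in \cite[Section 4]{CVZ1}, and as an isotopy of tangles in \cite[Section 3]{CVZ2}. The deduction of Corollary \ref{cor} from one relation is that of \cite{CGVZ}, phrased with the braid group action studied in \cite{Av}. The simplification lies in Lemma \ref{lem}, which replaces both the evaluation of the coaction and the calculation in $U^{\otimes3}$.
\end{rem}

\begin{rem}
The map $\partial$ is the right adjoint action of $f$. Under the adjoint action, $W$ is the sum of the trivial module spanned by $C$ and of the three-dimensional module spanned by $e$, $C+K$ and $f$. It is a piece of the locally finite part of $U$ described by Joseph and Letzter \cite{JL}. The link between this locally finite part and the coideal subalgebras of \cite{DDV,DC} was pointed out in \cite{CL}.
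\end{rem}

\begin{rem}
Closed formulas for the coactions come out as a by-product. Equation \eqref{eq:key} gives on $W$ the right coaction $\check\tau$ of \cite{DC,CGVZ}. For the left coaction $\tau(y)=\widetilde\cR^{-1}(1\otimes y)\widetilde\cR$, equality \eqref{eq:C0} reads $C_{13}^{(0)}=(\id\otimes\tau)\Delta(C)$. Comparing the coefficients of the linearly independent elements $C+K$, $K$, $e$, $f$ in the first factor of \eqref{eq:AW1}, one finds
\[
\tau(y)=\frac{1}{q-q^{-1}}\,[y\otimes1,\Delta(C)]_q-\ep(y)\,1\otimes C-(C\otimes1)\,\Delta(y)
\]
for $y=K^{-1},\ C,\ Fq^{-H},\ q^{-H}E$. These are the four values computed in \cite[Lemma 4.1]{CGVZ} by manipulating the series \eqref{eq:R}.
\end{rem}

\begin{rem}\label{rem:roots}
If $q$ is a root of unity with $q^4\neq1$, the series \eqref{eq:R} is not defined, but the finite expressions for $C_{13}^{(0)}$ and $C_{13}^{(1)}$ given by \eqref{eq:AW1} and \eqref{eq:AW5} still make sense, and they lie in $\mC_3$. The four other relations remain true. Indeed, in the PBW basis of $U^{\otimes3}$, the difference between the two sides of each has coefficients that are rational functions of $q$, with poles only at $q=0$ and $q^4=1$. These functions vanish at infinitely many points, hence identically.
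\end{rem}

\section{Conclusion and outlook}\label{sec:conc}

The realization of $AW(3)$ found in \cite{CGVZ} has been derived from the single identity \eqref{eq:key}. Besides the general properties \eqref{eq:RD} and \eqref{eq:hex}, all that is needed about the $R$-matrix is that it conjugates $e\otimes1$ into $e\otimes K$. The reduction to one vector rests on two facts: the first factors of $\Delta(C)$ span a small module for the adjoint action, and each term of the identity is compatible with that action. It would be interesting to see whether the same reduction shortens the derivation of the $q$-Bannai--Ito relations for $\mathfrak{osp}_q(1|2)$ \cite{DDV}, or helps to find relations between intermediate Casimir elements for quantum algebras of higher rank.

\begin{thebibliography}{99}

\bibitem{BP} D. Bullock and J.H. Przytycki,
\textit{Multiplicative structure of Kauffman bracket skein module quantizations},
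Proc. Amer. Math. Soc. 128 (2000), 923--931.

\bibitem{CL} J. Cooke and A. Lacabanne,
\textit{Higher rank Askey--Wilson algebras as skein algebras},
Ann. Inst. Fourier (online 2025), arXiv:2205.04414.

\bibitem{Av} N. Cramp\'e, L. Frappat, J. Gaboriaud, L. Poulain d'Andecy, E. Ragoucy and L. Vinet,
\textit{The Askey--Wilson algebra and its avatars},
arXiv:2009.14815.

\bibitem{CGVZ} N. Cramp\'e, J. Gaboriaud, L. Vinet and M. Zaimi,
\textit{Revisiting the Askey--Wilson algebra with the universal $R$-matrix of $U_q(\su_2)$},
J. Phys. A 53 (2020), 05LT01, arXiv:1908.04806.

\bibitem{CVZ1} N. Cramp\'e, L. Vinet and M. Zaimi,
\textit{Bannai--Ito algebras and the universal $R$-matrix of $\mathfrak{osp}(1|2)$},
arXiv:1909.06426.

\bibitem{CVZ2} N. Cramp\'e, L. Vinet and M. Zaimi,
\textit{Chern--Simons theory, link invariants and the Askey--Wilson algebra},
arXiv:2204.12387.

\bibitem{DDV} H. De Bie, H. De Clercq and W. van de Vijver,
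\textit{The higher rank $q$-deformed Bannai--Ito and Askey--Wilson algebra},
arXiv:1805.06642.

\bibitem{DC} H. De Clercq,
\textit{Higher rank relations for the Askey--Wilson and $q$-Bannai--Ito algebra},
SIGMA 15 (2019), 099, arXiv:1908.11654.

\bibitem{Dr} V.G. Drinfeld,
\textit{Quantum groups},
Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{GZ} Ya.I. Granovskii and A.S. Zhedanov,
\textit{Hidden symmetry of the Racah and Clebsch--Gordan problems for the quantum algebra $sl_q(2)$},
J. Group Theory Phys. 1 (1993), 161--171.

\bibitem{H} H.-W. Huang,
\textit{An embedding of the universal Askey--Wilson algebra into $U_q(\su_2)\otimes U_q(\su_2)\otimes U_q(\su_2)$},
arXiv:1611.02130.

\bibitem{J} J.C. Jantzen,
\textit{Lectures on quantum groups},
Graduate Studies in Mathematics 6, Amer. Math. Soc., 1996.

\bibitem{JL} A. Joseph and G. Letzter,
\textit{Local finiteness of the adjoint action for quantized enveloping algebras},
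J. Algebra 153 (1992), 289--318.

\bibitem{Z91} A.S. Zhedanov,
\textit{``Hidden symmetry'' of Askey--Wilson polynomials},
Theoret. and Math. Phys. 89 (1991), 1146--1157.

\end{thebibliography}

\end{document}
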